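\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\SL}{\mathrm{SL}_2}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}

\begin{document}

\title[The maximal number of automorphisms in genus $g$]{On the maximal number of automorphisms\\ of a Riemann surface of genus $g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(g)$ be the largest order of a group of automorphisms of a compact Riemann surface of genus $g$. We determine the set of values of $N(g)/(g-1)$. It consists of two infinite series and seven further numbers, and each value is taken for infinitely many $g$. Thus the Riemann--Hurwitz formula and the Accola--Maclachlan bound are the only obstructions.
\end{abstract}
\maketitle

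\section{Introduction and statement of the results}

How symmetric can a compact Riemann surface of a given genus be? For $g\geqslant 2$, let $N(g)$ denote the largest order of a group of automorphisms of such a surface of genus $g$. The theorems of Hurwitz and of Accola \cite{Ac} and Maclachlan \cite{Mc} say that
$$8(g+1)\leqslant N(g)\leqslant 84(g-1).$$

Both ends of this range are reached infinitely often. For the lower one this is proved in \cite{Ac} and \cite{Mc}; see also \cite{Ki}. For the upper one it is due to Macbeath \cite{M1}, and Larsen \cite{La} showed that about $X^{1/3}$ genera up to $X$ attain it.

The values in between are harder to control. To prove that $N(g)=\lambda(g-1)$ one has to exclude every larger group on every surface of genus $g$. This is feasible when $g-1$ is a prime $p$, thanks to the normal subgroup of order $p$ given by Sylow's theorems. In this way Belolipetsky and Jones \cite{BJ} found that $\lambda=10$ and $\lambda=12$ occur infinitely often. In the same genera, Reyes-Carocca \cite{RC} classified the actions of order $4(g-1)$, and \cite{IJR} deals with all the multiples of $g-1$.

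Bagi\'nski and Gromadzki \cite{BG}, \cite{Gr} studied the accumulation points of $N(g)/g$ and proved that these points in turn accumulate exactly at $8$ and $12$; see the account in \cite{BGH}. To our knowledge, neither the accumulation points themselves nor the set of values of $N(g)/(g-1)$ have been determined. We determine both.

The Riemann--Hurwitz formula and the inequality $N(g)>8(g-1)$ confine $N(g)/(g-1)$ to the set
$$\Lambda=\left\{\tfrac{12n}{n-6}: n\geqslant 7\right\}\cup\left\{\tfrac{8n}{n-4}: n\geqslant 5\right\}\cup\left\{\tfrac{80}{7},\tfrac{180}{17},\tfrac{21}{2},\tfrac{220}{23},\tfrac{260}{29},\tfrac{35}{4},\tfrac{340}{41}\right\},$$
where $n$ is an integer. Our main result is that there is no other restriction.

\begin{theo}\label{t1}
The set of values of $N(g)/(g-1)$ is $\Lambda$, and every value is taken infinitely often. More precisely, for each $\lambda\in\Lambda$ there is $c_\lambda>0$ such that, for all large $X$, the equality
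$$N(g)=\lambda(g-1)$$
holds for at least $c_\lambda X^{1/3}/(\log X)^3$ genera $g\leqslant X$.
\end{theo}

By \cite{La}, the exponent $1/3$ cannot be increased for $\lambda=84$. The theorem also tells which of Kulkarni's admissible sequences $ag+b$ (see \cite{Ku}) with $a\neq 8$ are extremal infinitely often.

\begin{coro}\label{c1}
The set of limit points of the sequence $N(g)/g$ is $\Lambda\cup\{8\}$. If $a\neq 8$, then $N(g)=ag+b$ for infinitely many $g$ if and only if $a\in\Lambda$ and $b=-a$.
\end{coro}

If $G$ acts in genus $g$ with signature $\sigma$, then $|G|/(g-1)$ depends only on $\sigma$. We call it the {\it ratio} of $\sigma$. Outside the eleven ratios
$$\Lambda_0=\left\{24,\ 20,\ 15,\ 12,\ \tfrac{21}{2},\ 10,\ \tfrac{48}{5},\ \tfrac{28}{3},\ 9,\ \tfrac{60}{7},\ \tfrac{33}{4}\right\},$$
we can prescribe the extremal signature and identify the extremal group.

\begin{theo}\label{t2}
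Let $\sigma$ be a signature of ratio $\lambda>8$ with $\lambda\notin\Lambda_0$. For infinitely many primes $p$, the group $\PSL(p)$ acts with signature $\sigma$ in genus $g=1+|\PSL(p)|/\lambda$, and every Riemann surface of genus $g$ with $N(g)$ automorphisms has full automorphism group $\PSL(p)$.
\end{theo}

Both theorems rest on the next one, in which $\PSL(p)$ takes over the role that the cyclic group of order $p$ plays in genus $p+1$.

\begin{theo}\label{t3}
Fix a rational number $\kappa>0$, a real number $\lambda>8$ and an integer $L\geqslant 1$. There is $c>0$ such that, for all large $x$, at least $cx/(\log x)^3$ primes $p\in[x,2x]$ with $p\equiv-1 \bmod L$ have the following property. The number
$$g=1+\kappa\,|\PSL(p)|$$
is an integer, and every group of at least $\lambda(g-1)$ automorphisms of a compact Riemann surface of genus $g$ has a normal subgroup isomorphic to $\PSL(p)$ or $\SL(p)$.
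\end{theo}

The difficulty comes from the signatures $(2,3,n)$. All of them have ratio greater than $12$, and if $n$ grows with $p$ then the order of the group need not be divisible by $p$. We rule such groups out by combining a sieve with the scarcity of finite simple groups. The idea of using the classification of finite simple groups to control orders of quotients of triangle groups comes from \cite{La}.

The remaining sections have the following contents.
\begin{enumerate}
\item Section \ref{s2} lists the known results that we use.
\item Section \ref{s3} constructs the actions, and Section \ref{s4} proves four lemmas on finite groups.
\item Section \ref{s5} deduces Theorems \ref{t1} and \ref{t2} and Corollary \ref{c1} from Theorem \ref{t3}, which is proved in Section \ref{s6}.
\item Section \ref{s7} illustrates the cases excluded from Theorems \ref{t2} and \ref{t3}.
\end{enumerate}

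\section{Preliminaries}\label{s2}

\subsection{Signatures of ratio greater than eight}
A finite group $G$ acts on a Riemann surface of genus $g\geqslant2$ with signature $\sigma=(h;m_1,\ldots,m_l)$ if and only if it is the quotient of a Fuchsian group $\Delta_\sigma$ of that signature by a torsion-free normal subgroup, and $|G|=\lambda(\sigma)(g-1)$, where
$$\frac{2}{\lambda(\sigma)}=2h-2+\sum_{i=1}^l\left(1-\frac1{m_i}\right).$$
We omit $h$ when it is zero. The inequality $\lambda(\sigma)>8$ holds exactly for $(2,2,2,3)$ and $(3,4,4)$, both of ratio $12$, for $(3,4,5)$, of ratio $120/13$, and for the following signatures.

\begin{center}
\begin{tabular}{|c|c|c|}\hline
signature & range & ratio\\ \hline
$(2,3,n)$ & $n\geqslant7$ & $12n/(n-6)$\\
$(2,4,n)$ & $n\geqslant5$ & $8n/(n-4)$\\
$(2,5,n)$ & $5\leqslant n\leqslant19$ & $20n/(3n-10)$\\
$(2,6,n)$ & $6\leqslant n\leqslant11$ & $6n/(n-3)$\\
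$(2,7,n)$ & $7\leqslant n\leqslant9$ & $28n/(5n-14)$\\
$(3,3,n)$ & $4\leqslant n\leqslant11$ & $6n/(n-3)$\\ \hline
\end{tabular}
\end{center}

These ratios form the set $\Lambda$. The seven that do not appear in the first two rows come from $(2,5,n)$ with $n=8,9,11,13,14,17$, and from $(2,6,7)$ and $(3,3,7)$.

For fixed $\lambda>8$, all but finitely many signatures of ratio at least $\lambda$ have the form $(2,3,n)$. If $G$ acts in genus $g$ with signature $(2,3,n)$ and $F=|G|/n$, then
\begin{equation}\label{rh}
(n-6)F=12(g-1).
\end{equation}

\subsection{Finite groups}
The first three facts below are proved in \cite[Chapters 2, 5 and 10]{Is}. As usual, $G'$ is the commutator subgroup and $Z(G)$ is the centre.
\begin{enumerate}
\item[(G1)] (Lucchini) If $A\leqslant G$ is cyclic and $Z$ is its normal core, then $[A:Z]\leqslant[G:A]$.
\item[(G2)] If a prime $r$ divides $|G'\cap Z(G)|$, then the Sylow $r$-subgroups of $G$ are non-abelian.
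\item[(G3)] (Huppert) If $r$ is odd and a Sylow $r$-subgroup of $G$ is metacyclic and non-abelian, then $r$ divides $[G:G']$.
\item[(G4)] (Dickson, Schur; see \cite{Hu}) Let $p\geqslant5$ be prime. A proper subgroup of $\PSL(p)$ is metabelian or isomorphic to $S_4$ or $A_5$. The only perfect central extensions of $\PSL(p)$ are $\PSL(p)$ and $\SL(p)$.
\end{enumerate}

We use the classification of finite simple groups through the next two statements. They follow from the order formulae and from the bounds on element orders in \cite[Section 2]{GMPS}.
\begin{enumerate}
\item[(G5)] The order of a non-abelian simple group $T$ is divisible by $4$. Its elements have order $O(|T|^{1/3})$, and $O(|T|^{1/4})$ if $T$ is not of the form $\PSL(q)$. The implied constants are absolute.
\item[(G6)] There are $O(Y^{1/3})$ non-abelian simple groups of order at most $Y$, and $O(Y^{1/4})$ of them are not of the form $\PSL(q)$.
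\end{enumerate}

\subsection{Arithmetic}
\begin{enumerate}
\item[(A1)] Let $6\mid M$ and $\gcd(a,M)=1$. There is $\delta\in(0,\frac12)$ such that, for large $x$, there are $\gg x/(\log x)^3$ primes $p\in[x,2x]$ with $p\equiv a\bmod M$ for which each prime factor of $p^2-1$ divides $M$ or exceeds $x^\delta$. This is the fundamental lemma of the sieve, with local densities $2/(r-1)$ at the primes $r\nmid M$, combined with the Bombieri--Vinogradov theorem; see \cite[Chapters 6 and 17]{IK}.
\item[(A2)] (Bombieri--Pila \cite{BP}) An absolutely irreducible plane curve of degree $2$ or $3$ has at most $x^{1/2+o(1)}$ integral points in a square of side $O(x)$, uniformly in the curve.
\item[(A3)] Let $1\leqslant R\leqslant x^{O(1)}$. The number of divisors of $R$ and the number of square roots of $1$ modulo $R$ are at most $x^{o(1)}$. So is the number of positive integers up to $x^2$ all of whose prime factors divide $R$, since it is at most $x^{2\varepsilon}\prod_{r\mid R}(1-r^{-\varepsilon})^{-1}$ for every $\varepsilon>0$, the product being over primes.
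\end{enumerate}

\subsection*{\it Notation}
We write $C_n$ for a cyclic group of order $n$. The symbols $\ll$, $\gg$, $O$ and $o$ may depend on the fixed data, but not on $x$ or $p$.

\section{Existence of the actions}\label{s3}

The first proposition is essentially due to Macbeath \cite{M2}. We include a proof because the matrices are needed afterwards.

\begin{prop}\label{p1}
Let $\sigma=(a,b,c)$ be a hyperbolic signature. For all sufficiently large primes $p\equiv-1\bmod 2abc$ and every finite solvable quotient $Q$ of $\Delta_\sigma$, the group $\PSL(p)\times Q$ acts with signature $\sigma$.
\end{prop}

\begin{proof}
Two canonical generators of $\Delta_\sigma$ lift to $A_0,B_0\in\SL(\mathbb R)$ such that $A_0$, $B_0$ and $A_0B_0$ have traces
$$2\cos\tfrac\pi a,\qquad 2\cos\tfrac\pi b,\qquad -2\cos\tfrac\pi c.$$
As $2abc$ divides $p+1$, there is a ring homomorphism $\varphi:\mathbb Z[e^{\pi i/abc}]\to\mathbb F_{p^2}$. It preserves the orders of roots of unity and sends these three traces into $\mathbb F_p$. Every triple in $\mathbb F_p^3$ is the triple of traces of some $A,B,C\in\SL(p)$ with $ABC=1$, by \cite[Theorem 1]{M2}. We choose $A,B,C$ for the images of the traces above. Looking at eigenvalues, $A$, $B$ and $-C$ have orders $2a$, $2b$ and $2c$. So the images of $A,B,C$ in $\PSL(p)$ have orders $a,b,c$.

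By (G4), the proper subgroups of $\PSL(p)$ satisfy the law $[[u_1,u_2],[u_3,u_4]]^{60}=1$. The group $\Delta_\sigma$ contains a non-abelian free group whose non-trivial elements are hyperbolic. Hence we can substitute words in two letters for the $u_i$ so that the resulting word $W$ satisfies $t=\operatorname{tr}(W(A_0,B_0))^2-4\neq0$. The trace of a word is an integral polynomial in the three traces above. Therefore $\operatorname{tr}(W(A,B))^2-4=\varphi(t)$, and this is non-zero if $p$ does not divide the norm of $t$. For such $p$, the images of $A$ and $B$ generate $\PSL(p)$.

We obtain an epimorphism $\Delta_\sigma\to\PSL(p)$ with torsion-free kernel. Its product with $\Delta_\sigma\to Q$ is surjective, because the two factors have no common non-trivial quotient.
\end{proof}

\begin{prop}\label{p2}
For all sufficiently large primes $p\equiv-1\bmod168$, a group of order $4|\PSL(p)|$ acts with signature $(2,6,7)$.
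\end{prop}

\begin{proof}
The matrices $A,B,C$ of the previous proof now have orders $4,12,7$. Let $\iota\in\mathbb F_{p^2}$ satisfy $\iota^2=-1$, and let $G=\langle\iota\rangle\SL(p)\leqslant \mathrm{GL}_2(p^2)$. This group has order $4|\PSL(p)|$. Its elements
$$\iota A,\qquad \iota^{-1}B,\qquad C$$
have orders $2,6,7$ and product $1$. They generate $G$ modulo its centre, so the subgroup they generate contains $G'=\SL(p)$. As $\det(\iota A)=-1$, this subgroup is $G$.
\end{proof}

\section{Four lemmas on finite groups}\label{s4}

Bounds for $n$ in terms of $F$, as in part (a) of the first lemma, go back to Greenberg \cite{Gre}; see also \cite{Mas}.

\begin{lemm}\label{l1}
Let $G=\langle\alpha,\beta\rangle$ be a finite group with $\alpha^2=\beta^3=1$. Let $n$ be the order of $\gamma=\alpha\beta$ and let $F=|G|/n$.
\begin{enumerate}
\item[(a)] Let $F^*$ be obtained from $F$ by removing the primes $r\geqslant5$ that divide it exactly once. Then $n\leqslant6FF^*\leqslant6F^2$.
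\item[(b)] Let $m$ be the largest divisor of $n$ coprime to $6F$, and let $w$ be the largest power of $2$ dividing $|G|$. Then $m^3\leqslant w^e|G|$, where $e>0$ is an absolute constant.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $Z$ be the normal core of $\langle\gamma\rangle$. Since $\gamma$ centralizes $Z$, the elements $\alpha$ and $\beta$ induce mutually inverse automorphisms of $Z$. These have coprime orders, so $Z$ is central. The transfer $G\to\langle\gamma\rangle$ sends $z\in Z$ to $z^F$, and $[G:G']$ divides $6$. Hence
\begin{equation}\label{core}
|Z| \ \text{ divides }\ 6F.
\end{equation}

Suppose that a prime $r\geqslant5$ divides $|Z|$. Then it divides $|G'\cap Z(G)|$, so a Sylow $r$-subgroup is non-abelian by (G2). By (G3) it is not metacyclic, so it has no cyclic subgroup of index at most $r$. Thus $r^2\mid F$. It follows that $|Z|$ divides $6F^*$, and (G1) gives (a).

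Let $r$ be a prime factor of $m$, so that $\langle\gamma\rangle$ contains a Sylow $r$-subgroup of $G$. Suppose that a chief factor $U/V$ of $G$ is an $r$-group. It lies in every Sylow $r$-subgroup of $G/V$, hence in the normal core of $\langle\gamma V\rangle$. The index of $\langle\gamma V\rangle$ divides $F$, so \eqref{core} applied to $G/V$ gives $r\mid6F$, a contradiction. Therefore $m$ is coprime to the orders of the abelian composition factors of $G$.

The subgroup of order $m$ of $\langle\gamma\rangle$ induces a cyclic subgroup, of order $m_i$ say, in each non-abelian composition factor $T_i$, and $\prod m_i=m$. By (G5) there is an absolute $e$ with $m_i^3\leqslant4^e|T_i|\leqslant w_i^e|T_i|$, where $w_i$ is the $2$-part of $|T_i|$. Multiplying over $i$ proves (b).
\end{proof}

\begin{lemm}\label{l2}
Let $r\geqslant5$ be a prime dividing $|G|$ exactly once, and suppose that $G$ has a chief factor of order $r$.
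\begin{enumerate}
\item[(a)] If $G$ acts with a signature $(2,3,n)$, then $r\equiv1\bmod3$.
\end{enumerate}
Now let $G$ act with a signature $\tau$ none of whose periods is divisible by $r$.
\begin{enumerate}
\item[(b)] If $\lambda(\tau)>8$ and $r\equiv-1\bmod105$, then $r\equiv1\bmod4$, $\tau=(2,4,n)$ with $4\mid n$, and $G$ maps onto $C_4$.
\item[(c)] If $\lambda(\tau)>15$ and $r\equiv-1\bmod140$, then $\tau=(2,3,n)$ with $6\mid n$, and $G$ maps onto $C_6$.
\end{enumerate}
\end{lemm}

\begin{proof}
Some quotient of $G$ has a normal subgroup $U$ of order $r$. By the Schur--Zassenhaus theorem, the centralizer of $U$ in this quotient is $U\times O$, where $O$ is normal of order prime to $r$. After factoring out $O$, the subgroup $U$ is self-centralizing and has a complement. So $G$ maps onto a group $\bar G$ of affine maps $t\mapsto\zeta t+\xi$ of $\mathbb F_r$ containing the translations. An element of $\bar G$ of order prime to $r$ has the same order as its multiplier $\zeta$.

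If $r\not\equiv1\bmod3$, the elements of order $3$ of $G$ have trivial image in $\bar G$. For the signatures $(2,3,n)$ and $(2,2,2,3)$ this would give $|\bar G|\leqslant4$. This proves (a) and excludes $(2,2,2,3)$ in (b).

Let $\tau=(a,b,c)$ with $a\leqslant b\leqslant c$, and let $\zeta_1,\zeta_2,\zeta_3$ be the multipliers of the canonical generators. Their product is $1$. None of them is $1$, for otherwise $\bar G$ would be cyclic of order prime to $r$. In particular, if $a=2$ then $\zeta_1=-1$ and $\zeta_2\neq\pm1$.

In (b) we have $a\leqslant3$ and $b\leqslant7$, and $r-1$ is coprime to $105$. So $a=2$, $b=4$, and $\zeta_2,\zeta_3$ have order $4$.

In (c), $\tau$ is one of $(2,3,n)$, $(2,4,n)$, $(2,5,5)$ and $(3,3,4)$. The second and third are impossible because neither $4$ nor $5$ divides $r-1$. The last would give $\zeta_3^3=\zeta_3^4=1$. So $\tau=(2,3,n)$, and $\zeta_3$ has order $6$.
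\end{proof}

\begin{lemm}\label{l3}
For each $C>0$ there is $D$ with the following property. Let $p>D$ be a prime such that none of the numbers $dp\pm1$, with $1\leqslant d\leqslant D$, is a prime power. Suppose that $|G|\leqslant Cp^3$, that $p$ divides $|G|$ exactly once, and that $G$ has no chief factor of order $p$. Then $G$ has a normal subgroup isomorphic to $\PSL(p)$ or $\SL(p)$.
\end{lemm}

\begin{proof}
A chief factor $U/V$ of order divisible by $p$ is a non-abelian simple group. For $p$ large, (G5) shows that it is some $\PSL(q)$, and then $q\ll p$. Since $p$ divides $q(q^2-1)$ exactly once, either $q=p$ or $q=dp\pm1$ with $d$ bounded in terms of $C$. So $q=p$ if $D$ is large enough, and $|V|\leqslant3C$.

The centralizer $H$ of $V$ in $U$ is normal in $G$, and its index in $U$ is at most $|\Aut(V)|$. For $p$ large its order is therefore divisible by $p$. So $H$ maps onto $U/V$, with central kernel. Its commutator subgroup is a perfect central extension of $\PSL(p)$ which is normal in $G$, and (G4) applies.
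\end{proof}

The last lemma says that a value of a split cubic is rarely divisible by the order of a large simple group, unless a polynomial identity is responsible.

\begin{lemm}\label{l4}
Let $f\in\mathbb Z[t]$ be a cubic with rational roots, not all equal, and let $\delta>0$. There is $\eta>0$ such that the following holds for all but $O(x^{1-\eta})$ integers $y\in[x,2x]$. If $T$ is a non-abelian simple group with $|T|\geqslant x^\delta$ and $|T|$ divides $f(y)$, then the roots of $f$ have the form $\rho-h,\rho,\rho+h$ with $h>0$, and $T\cong\PSL(q)$ with $q=(y-\rho)/h$.
\end{lemm}

\begin{proof}
Write $f=c_0l_1l_2l_3$, where $c_0\in\mathbb Z$ and the $l_i$ are primitive linear polynomials. Let $1\leqslant R\ll x^3$. If $R\mid f(y)$, then $R=R_0R_1R_2R_3$ with $R_0\mid c_0$ and $R_i\mid l_i(y)$. There are $x^{o(1)}$ factorizations of $R$ into four factors, and each confines $y$ to at most one class modulo $\operatorname{lcm}(R_1,R_2,R_3)$. If $l_i$ and $l_j$ have different roots, then $\gcd(R_i,R_j)$ is bounded. As $f$ has no triple root, the least common multiple is $\gg R^{1/2}$. Hence
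$$\#\{y\in[x,2x]: R\mid f(y)\}\leqslant x^{o(1)}(xR^{-1/2}+1).$$

We sum this bound over $R=|T|$ for the simple groups with $x^\delta\leqslant|T|\ll x^3$, leaving out the groups $\PSL(q)$ of order greater than $x^{2.9}$. By (G6) and partial summation, the total is at most
$$x^{o(1)}\left(x^{1-\delta/6}+x^{29/30}+x^{3/4}\right).$$

For the groups left out we have $q\ll x$ and
\begin{equation}\label{cubic}
k(q^3-q)=2f(y)
\end{equation}
for some integer $k$ with $0<|k|\ll x^{0.1}$. By (A2), the non-linear components of these curves account for at most $x^{0.6+o(1)}$ values of $y$ altogether. A linear component of \eqref{cubic} has the form $q=\mu(y-\rho)$ with $\mu\neq0$. Substituting, we see that the roots of $f$ are $\rho$ and $\rho\pm1/\mu$. As $q>0$ and $y$ is large, $h=1/\mu$ is positive.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s5}

In this section we assume Theorem \ref{t3}. We already know that $N(g)/(g-1)\in\Lambda$. Fix $\lambda\in\Lambda$. In each case below we choose a signature $\sigma=(a,b,c)$ of ratio $\lambda$ and an integer $s$. We then take a large prime $p$ given by Theorem \ref{t3} for $\kappa=s/\lambda$, $\lambda$ and $L=2abc$, and put
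$$g_p=1+\tfrac s\lambda|\PSL(p)|.$$

Suppose that a group $H$ acts in genus $g_p$ with a signature $\tau$ of ratio $\lambda'>\lambda$. It has a normal subgroup $E$ isomorphic to $\PSL(p)$ or $\SL(p)$. Therefore
\begin{equation}\label{index}
k=\frac{|H|}{|\PSL(p)|}=\frac{s\lambda'}{\lambda}\ \text{ is an integer, and }\ |H/E|\in\{k,k/2\}.
\end{equation}

\medskip
{\bf Claim 1.} If $\lambda\notin\Lambda_0$ and $s=1$, then $N(g_p)=\lambda(g_p-1)$.
\medskip

Let $\sigma$ be any signature of ratio $\lambda$. It has three periods, since $12\in\Lambda_0$. By Proposition \ref{p1}, $\PSL(p)$ acts in genus $g_p$ with signature $\sigma$. We show that the existence of $H$ as above forces $\lambda\in\Lambda_0$. We have $2\leqslant k<\lambda'/8$. So $\lambda'>16$, and $\tau$ is one of
$$(2,3,n)\ \ (7\leqslant n\leqslant23),\qquad(2,4,n)\ \ (5\leqslant n\leqslant7),\qquad(2,5,5),\qquad(3,3,4).$$

Let $k=2$. If $\tau=(3,3,4)$, then $\lambda=12$. Otherwise $H$ is generated by an involution and one other element. So $H\neq\SL(p)$, whose only involution is central. Thus $|H/E|=2$, and two periods of $\tau$ are even. The signatures $(2,3,n)$ with $n=8,10,\ldots,22$ give
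$$\lambda=24,\ 15,\ 12,\ \tfrac{21}2,\ \tfrac{48}5,\ 9,\ \tfrac{60}7,\ \tfrac{33}4,$$
and $(2,4,n)$ with $n=5,6,7$ give $\lambda=20,12,\tfrac{28}3$.

Let $k\geqslant3$. Then $\lambda'>24$, so $\tau$ is $(2,4,5)$ or $(2,3,n)$ with $n\leqslant11$. As $1<|H/E|\leqslant10$, the group $\Delta_\tau$ is not perfect, which excludes $n=7$ and $n=11$. For $(2,3,8)$ and $(2,4,5)$ we have $k\leqslant5$, and the abelianization of $\Delta_\tau$ is $C_2$. Hence $k=4$, and $\lambda$ is $12$ or $10$. For $(2,3,9)$ we have $k\in\{3,4\}$ and $\lambda\in\{12,9\}$. For $(2,3,10)$ we have $k=3$ and $\lambda=10$. This proves the claim.

A group of order $N(g_p)=|\PSL(p)|$ acting in genus $g_p$ contains $\PSL(p)$ or $\SL(p)$, so it is $\PSL(p)$. Theorem \ref{t2} follows.

\medskip
{\bf Claim 2.} If $\lambda=20$ and $s=3$, then $N(g_p)=\lambda(g_p-1)$.
\medskip

By Proposition \ref{p1}, $\PSL(p)\times C_3$ acts in genus $g_p$ with signature $\sigma=(2,3,15)$. The ratios greater than $20$ are
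$$84,\ 48,\ 40,\ 36,\ 30,\ \tfrac{132}5,\ 24,\ \tfrac{156}7,\ 21,$$
and $k=3\lambda'/20$ is an integer only for $\lambda'=40$. Then $\tau=(2,4,5)$ and $|H/E|\in\{3,6\}$. This is impossible, since a quotient of $\Delta_\tau$ of order prime to $5$ has order at most $2$.

\medskip
{\bf Claim 3.} If $\lambda=21/2$ and $s=4$, then $N(g_p)=\lambda(g_p-1)$.
\medskip

Take $\sigma=(2,6,7)$. Proposition \ref{p2} gives an action of the required order. If $H$ exists, then $k=8\lambda'/21$ is an integer, so $7$ divides a period of $\tau$. The signatures with this property and with $\lambda'>21/2$ are $(2,4,7)$, $(2,4,14)$, $(2,5,7)$ and $(2,3,7m)$. For the first three, $k$ is not an integer. For the last, $k=32m/(7m-6)$, so $7m-6$ divides $192$. Hence $m\in\{1,2,10\}$ and $k\in\{32,8,5\}$. Now $H/E$ has order prime to $3$, and so it has order at most $2$. This contradicts \eqref{index}.

\medskip
{\bf Claim 4.} For each of the other nine $\lambda\in\Lambda_0$, the equality $N(g)=\lambda(g-1)$ holds for $\gg X/\log X$ genera $g\leqslant X$.
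\medskip

We choose $\sigma$, $s$ and a congruence class of primes $\ell$ as follows.
\begin{enumerate}
\item[(i)] For $\lambda=12,10,\frac{48}5,\frac{28}3,9,\frac{60}7,\frac{33}4$, let $\sigma=(2,4,n)$ with $n=12,20,24,28,36,60,132$ respectively. Let $s=4$, $\ell\equiv1\bmod4$ and $\ell\equiv-1\bmod105$.
\item[(ii)] For $\lambda=24,15$, let $\sigma=(2,3,n)$ with $n=12,30$ respectively. Let $s=6$, $\ell\equiv1\bmod3$ and $\ell\equiv-1\bmod140$.
\end{enumerate}
Fix one prime $p$ as above, let $\ell$ be large, and put $g=1+\ell(g_p-1)$.

Let $\zeta\in\mathbb F_\ell^*$ have order $4$ in case (i) and order $3$ in case (ii). The maps $t\mapsto-t$ and $t\mapsto\zeta t+1$ generate a group $C_\ell\rtimes C_s$. Their product has order $s$, which divides $n$, so this group is a quotient of $\Delta_\sigma$. By Proposition \ref{p1}, $\PSL(p)\times(C_\ell\rtimes C_s)$ acts in genus $g$. Hence $N(g)\geqslant\lambda(g-1)$.

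Suppose that $G$ acts in genus $g$ with a signature $\tau$ of ratio $\lambda'>\lambda$. If $\tau=(2,3,n')$, then \eqref{rh} shows that one of $n'-6$ and $F$ divides $12(g_p-1)$. By Lemma \ref{l1}(a), $n'$ is bounded in both cases. So $\tau$ belongs to a finite set independent of $\ell$.

For $\ell$ large, therefore, $\ell$ divides no period of $\tau$, and $|G|/\ell=\lambda'(g_p-1)$ is an integer less than $\ell$. So $G$ has a normal subgroup $C_\ell$, which acts freely, and $H=G/C_\ell$ acts in genus $g_p$ with signature $\tau$. By Lemma \ref{l2}, $H$ maps onto $C_s$, and moreover $\lambda'\leqslant16$ in case (i) and $\lambda'\leqslant24$ in case (ii). In both cases $\lambda'<2\lambda$. On the other hand $E$ is perfect, so $s$ divides $|H/E|$. By \eqref{index}, $\lambda'/\lambda$ is an integer, a contradiction. The claim follows from the prime number theorem for arithmetic progressions.

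\medskip
Since $g_p\asymp p^3$, each of Claims 1, 2 and 3 provides $\gg X^{1/3}/(\log X)^3$ genera up to $X$. This completes the proof of Theorem \ref{t1}.

\begin{proof}[Proof of Corollary \ref{c1}]
The only accumulation points of $\Lambda$ are $8$ and $12$, and $12\in\Lambda$. With Theorem \ref{t1}, this gives the first assertion and the sufficiency in the second. Suppose that $N(g)=ag+b$ infinitely often, with $a\neq8$ and $b\neq-a$. Along these genera, $N(g)/(g-1)$ runs through distinct elements of $\Lambda$ tending to $a$. So $a=12$, and the extremal signatures are eventually $(2,3,n)$ with $n\to\infty$. By \eqref{rh}, $6F=N(g)-12(g-1)=b+12$ is constant. This contradicts Lemma \ref{l1}(a).
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s6}

We may assume that $L$ is divisible by $420$ and by the denominator of $\kappa$. Then $g$ is an integer for every prime $p\equiv-1\bmod L$. Let $K$ be six times the numerator of $\kappa$, so that
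$$12(g-1)=6\kappa p(p^2-1)\quad\text{divides}\quad Kp(p^2-1).$$
By Hurwitz's bound, a group acting in genus $g$ has order at most $42\kappa p^3$. Let $D$ be given by Lemma \ref{l3} for $C=42\kappa$.

\subsection{The choice of the primes}
We first construct a reduced class modulo some $M$, and integers $u_-,u_+$, such that the primes $p$ in this class satisfy:
\begin{enumerate}
\item[(P1)] $p\equiv-1\bmod L$, and no $dp\pm1$ with $1\leqslant d\leqslant D$ is a prime power;
\item[(P2)] $p\pm1=u_\pm v_\pm$, where $v_\pm$ is coprime to $M$ and $v_\pm\equiv2\bmod3$.
\end{enumerate}

For (P1), we require each $dp\pm1$ to be divisible by two primes of its own, both larger than $DL$. This defines a reduced class by the Chinese remainder theorem. Take a representative $a>1$, and let $M$ be a power of the modulus in which each of its primes has a larger exponent than in $a^2-1$. Put $u_\pm=\gcd(a\pm1,M)$. For $p\equiv a\bmod M$, the number $v_\pm=(p\pm1)/u_\pm$ is coprime to $M$, and its residue modulo $3$ does not depend on $p$. If this residue is $1$, we take a new prime $r\equiv2\bmod3$ and impose $p\pm1\equiv r\bmod r^2$. This replaces $M$, $u_\pm$, $v_\pm$ by $r^2M$, $ru_\pm$, $v_\pm/r$. We obtain (P2).

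By (A1) there is $\delta\in(0,\frac12)$ such that, for $\gg x/(\log x)^3$ primes $p\in[x,2x]$ in this class, all prime factors of $v_-v_+$ exceed $x^\delta$. The numbers $v_-$ and $v_+$ are coprime, and only $O(x^{1-\delta})$ of these $p$ have $p-1$ or $p+1$ divisible by the square of a prime greater than $x^\delta$. So there are $\gg x/(\log x)^3$ primes in $[x,2x]$ satisfying (P1), (P2) and
\begin{enumerate}
\item[(P3)] $v_-v_+$ is squarefree, and all its prime factors exceed $x^\delta$.
\end{enumerate}
Call this set of primes $\mathcal P$. By (P2) and (P3), for each $p\in\mathcal P$ there are primes
$$r_\pm\mid p\pm1,\qquad r_\pm>x^\delta,\qquad r_\pm\equiv2\bmod3,$$
each dividing $p(p^2-1)$ exactly once.

We call a subset of $\mathcal P$ {\it negligible} if it has $O(x^{1-\eta})$ elements for some fixed $\eta>0$. It suffices to prove the conclusion of the theorem outside a negligible set. From now on $x$ is large, $p\in\mathcal P$, and $G$ acts in genus $g$ with a signature $\tau$ of ratio at least $\lambda$.

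\subsection{The main case}
Suppose that $\tau$ is not of the form $(2,3,n)$ with $p\mid n(n-6)$. Then either $\tau$ lies in a fixed finite set, or $\tau=(2,3,n)$ with $p\nmid n(n-6)$. In both cases $p$ divides $|G|=\lambda(\tau)(g-1)$ exactly once. Since $p\equiv-1\bmod420$, parts (a) and (b) of Lemma \ref{l2} show that $G$ has no chief factor of order $p$. Lemma \ref{l3} now gives the required normal subgroup.

\subsection{The remaining signatures}
It remains to show that only a negligible set of primes admits an action with $\tau=(2,3,n)$ and $p\mid n(n-6)$. By \eqref{rh}, $F=|G|/n$ divides $Ku_-u_+\cdot pv_-v_+$. By (P3), the number $F^*$ of Lemma \ref{l1} divides $Ku_-u_+$. So $n\ll F$, and \eqref{rh} gives $n\ll x^{3/2}$. Thus
$$n=jp\quad\text{or}\quad n=jp+6,\qquad\text{with } 1\leqslant j\ll x^{1/2}.$$

We shall use the following consequence of Lemma \ref{l2}(a).
\begin{enumerate}
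\item[($*$)] If $r_+$ or $r_-$ divides $|G|$ exactly once, then $|G|$ is divisible by the order of a non-abelian simple group $T$ with $|T|>x^\delta$.
\end{enumerate}

\medskip
{\bf Claim 1.} The primes admitting an action with $n=jp$ form a negligible set.
\medskip

Here $n-6$ is coprime to $p$, so it divides $K(p^2-1)$. It therefore divides $Kj^2(p^2-1)=K(n^2-j^2)$, and hence $K(36-j^2)$. But $|K(36-j^2)|\ll jx^{1/2}$, whereas $n-6\geqslant jx-6$. This forces $j=6$, and then $|G|=6\kappa p^2(p+1)$.

So $r_+$ divides $|G|$ exactly once, and $|G|$ divides $f(p)$ for $f(t)=Kt^2(t+1)$. As $f$ has a double root, ($*$) places $p$ in the exceptional set of Lemma \ref{l4}.

\medskip
In the other two claims $n=jp+6$. By \eqref{rh},
\begin{equation}\label{jF}
jF=6\kappa(p^2-1),\quad\text{and so}\quad jF\mid K(p^2-1).
\end{equation}

\medskip
{\bf Claim 2.} The primes admitting an action with $n=jp+6$ and $j\leqslant x^\delta$ form a negligible set.
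\medskip

By (P3) and \eqref{jF}, $j$ divides the constant $Ku_-u_+$, so we may fix $j$. Since $n\equiv j+6\not\equiv0\bmod r_-$, the prime $r_-$ divides $|G|=nF$ exactly once. Moreover, $|G|$ divides $f(p)$ for
$$f(t)=K(jt+6)(t^2-1).$$
The roots $-6/j,-1,1$ form a non-constant arithmetic progression only if $j=2$. In that case the value of $q$ in Lemma \ref{l4} is $(p+1)/2$, which is divisible by $6$ and so is not a prime power. Again ($*$) places $p$ in the exceptional set of that lemma.

\medskip
{\bf Claim 3.} The primes admitting an action with $n=jp+6$ and $j>x^\delta$ form a negligible set.
\medskip

Write $n=mu$, where $m$ is the largest divisor of $n$ coprime to $6F$. The $2$-part of $F$ is bounded and $m$ is odd, so the $2$-part of $|G|$ is $O(u)$. Lemma \ref{l1}(b) gives $m\ll u^{e/3}x$. As $jx\leqslant mu$, we get $j\ll u^{1+e/3}$. Hence
$$u\geqslant x^\eta,\qquad\text{where }\eta=\delta/(2+e).$$

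Every prime factor of $u$ divides $6K(p^2-1)$, by \eqref{jF}. A prime dividing both $p^2-1$ and $jp+6$ divides $j^2-36$. So every prime factor of $u$ divides the non-zero integer $6K(j^2-36)$. By (A3), each $j$ leaves at most $x^{o(1)}$ possibilities for $u$.

Fix $j$ and $u$, and note that $\gcd(j,u)$ divides $6$. The condition $j\mid K(p^2-1)$ confines $p$ to $x^{o(1)}$ classes modulo $j/\gcd(j,K)$. The condition $u\mid jp+6$ confines it to one class modulo $u/\gcd(j,u)$. The least common multiple of these two moduli is $\gg ju$. Summing over $j$ and $u$, the number of primes in question is at most
$$x^{o(1)}\sum_{j\ll x^{1/2}}\left(\frac{x}{jx^\eta}+1\right)\leqslant x^{1-\eta+o(1)}+x^{1/2+o(1)}.$$
This proves the claim, and with it Theorem \ref{t3}.

\section{The excluded cases}\label{s7}

\subsection*{Example 1.}
Theorem \ref{t3} fails for $\lambda=8$. In every genus, the curve $w^2=z^{2g+2}-1$ has a solvable group of $8g+8$ automorphisms.

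\subsection*{Example 2.}
Let $p\equiv-1\bmod288$ be a large prime. By Proposition \ref{p1}, $\PSL(p)$ acts with signature $(2,3,12)$, and $\PSL(p)\times C_2$ acts with signature $(2,3,8)$. Both actions are in genus $1+|\PSL(p)|/24$, so the first is not extremal. Coincidences of this kind are the reason for using other groups when $\lambda\in\Lambda_0$.

\medskip
For each ratio in $\Lambda_0$ we have shown that one signature is extremal infinitely often; we make no claim about the other signatures with these ratios. We have not determined the integers $b$ for which $N(g)=8g+b$ infinitely often.

\end{document}
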